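\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\tr}{{\mathcal L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\all}[2]{\{\,{#1}\,:\,{#2}\,\}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title[Explicit spectra from a $2\times 2$ matrix]
{Explicit spectra of expanding circle maps from a $2\times 2$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Slipantschuk, Bandtlow and Just
that, for $|\lambda|<1$, the nonnegative powers of $\lambda$ and $\lb$ form,
together with zero, the spectrum of the transfer operator of an analytic
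expanding circle map. The operator sends each monomial to a corner entry of a
product of $2\times 2$ matrices. This formula supplies both the eigenvalues
and the only estimate needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The rates at which correlations decay under an expanding map are encoded in
the spectrum of its transfer operator (see, for example, \cite{Baladi}). For
an analytic expanding map $\tau$ of the unit circle $\T$, with local inverse
branches $\phi_1,\ldots,\phi_K$, this operator is
\begin{equation}\label{eq:L}
 (\tr f)(w)=\sum_{k=1}^K\phi_k'(w)f(\phi_k(w))\quad (w\in\T)\,.
\end{equation}
On suitable spaces of holomorphic functions its non-zero spectrum is discrete
\cite{Ruelle}, but can seldom be written down. Slipantschuk, Bandtlow and Just
\cite[Theorem~1.1]{SBJ} found a family of maps for which it can. Our aim is to
give a short, self-contained proof of their result. We write $H^\infty(A)$ for
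the Banach space of bounded holomorphic functions on $A$.

\begin{theorem}\label{thm:main}
Let $\lambda\in\mathbb C$ with $|\lambda|<1$, and let
$A=\all{z\in\mathbb C}{r<|z|<R}$ be any annulus with $0<r<1<R<\infty$. Then
\begin{equation}\label{eq:tau}
 \tau(z)=\frac{z(\lambda-z)}{1-\lb z}
\end{equation}
is an analytic expanding circle map, its transfer operator is bounded on
$H^\infty(A)$, and
\[
 \sigma(\tr)=\all{\lambda^n}{n\in\mathbb N_0}\cup
 \all{\lb^n}{n\in\mathbb N}\cup\{0\}\,.
\]
Moreover, each non-zero point of $\sigma(\tr)$ is an eigenvalue whose
algebraic multiplicity is the number of its occurrences in the list
\begin{equation}\label{eq:list}
 1,\ \lambda,\ \lb,\ \lambda^2,\ \lb^2,\ \lambda^3,\ \lb^3,\ \ldots
\end{equation}
\end{theorem}

Thus $1$ is simple, and any other non-zero eigenvalue is double if it is real
and simple if it is not. In \cite{SBJ} the multiplicity is given as one
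whenever $\lambda\notin\mathbb R$. If some positive power of such a $\lambda$
is real, this has to be read as one for each entry of \eqref{eq:list}, which
is also what the proof in \cite{SBJ} yields. Section~\ref{sec:eigen} contains
an example.

Several proofs are known. The original one constructs nested annuli adapted to
$\tau$, bounds the Fourier coefficients of $\tr f$ by duality and contour
deformation, and factorises $\tr$ through a compact embedding. It then finds a
triangular matrix by residue calculus, and concludes with a theorem on the
convergence of eigenvalues of compact operators. Later proofs take place on
Hilbert spaces and cover all expanding finite Blaschke products. Bandtlow,
Just and Slipantschuk \cite{BJS} identify the adjoint of $\tr$ and use the
spectral theory of composition operators, while Bandtlow and Naud \cite{BN}
compute traces and the Fredholm determinant. Gonz\'alez-Tokman and Quas
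\cite{GQ} treat random compositions by following the poles of rational
functions. The most direct argument we know of is that of Shchetka
\cite[Section~7]{Shchetka}, who bounds the Hilbert--Schmidt norm of
$f\mapsto f\circ\tau$ on a space of hyperfunctions and then quotes the theorem
that the non-zero spectrum of a compact triangular operator is given by its
diagonal. To reach Theorem~\ref{thm:main} from there, one still has to dualise
and to change the function space.

The proof below needs no adjoint, no contour deformation, no second annulus or
function space, and no spectral theory of compact operators. Apart from linear
algebra, its tools are Cauchy's inequalities for Laurent coefficients and the
Neumann series. The idea is as follows. The two preimages of $w$ under $\tau$
are the eigenvalues of $M(w)=\operatorname{diag}(w,1)\,U$, where $U$ is a
fixed unitary matrix with $U_{11}=\lb$. Differentiating the traces of the
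powers of $M(w)$ shows that the monomials $e_n(z)=z^n$ satisfy
\begin{equation}\label{eq:key}
 (\tr e_n)(w)=\bigl(U M(w)^n\bigr)_{11}\quad (n\in\mathbb Z)\,.
\end{equation}
The right-hand side is a polynomial in $w$ or $1/w$, and its top coefficient
is the desired eigenvalue. It is also exponentially small compared with
$\sup_A|e_n|$, because $\operatorname{diag}(w,1)$ can stretch only the first
coordinate axis, and $U$ moves this axis.

The map \eqref{eq:tau} and the use of invariant spaces of Laurent polynomials
are taken from \cite{SBJ}. The description of preimages under a Blaschke
product as eigenvalues of rank-one unitary perturbations goes back to Clark
\cite{Clark} (see also \cite{MSS}), and the transfer operator is known to be
expressible through the corresponding spectral measures (see, for example,
\cite{IU}). For $w\in\T$, formula \eqref{eq:key} is the simplest instance of
these two facts, although we derive it directly. What appears to be new is its
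use for $w$ off the circle, where it replaces the analytic part of the earlier
proofs.

In Section~\ref{sec:transfer} we reduce the spectral problem to two properties
of the functions $\tr e_n$. In Section~\ref{sec:matrices} we establish
\eqref{eq:key}, read off both properties, and prove Theorem~\ref{thm:main}.
Section~\ref{sec:eigen}, which is not part of the proof, records two
consequences.

\section{Transfer operators preserving Laurent polynomials}
\label{sec:transfer}

We first fix the setting.

\begin{defn}
An \textit{analytic expanding circle map} is a map $\tau:\T\to\T$ which
extends holomorphically to a neighbourhood of $\T$ and satisfies $|\tau'|>1$
on $\T$.
\end{defn}

Let $A$ be as in Theorem~\ref{thm:main} and put $\|f\|=\sup_A|f|$. A function
in $H^\infty(A)$ is determined by its restriction to $\T$, and we identify the
two. So $\tr f\in H^\infty(A)$ means that the function \eqref{eq:L} has a
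bounded holomorphic extension to $A$. The algebraic multiplicity of an
eigenvalue $\mu$ is the dimension of $\bigcup_{j\geq1}\ker(\mu-\tr)^j$.

Every $f\in H^\infty(A)$ has a Laurent expansion
$f=\sum_{n\in\mathbb Z}c_n(f)e_n$, which converges at each point of $A$.
Cauchy's inequalities state that $|c_n(f)|\rho^n\leq\|f\|$ for $r<\rho<R$,
that is,
\begin{equation}\label{eq:cauchy}
 |c_n(f)|\,\|e_n\|\leq\|f\|\quad (n\in\mathbb Z)\,.
\end{equation}
For $N\in\mathbb N$ let
\[ H_N=\spn\all{e_n}{-N-1\leq n\leq N-1}\,. \]
The next lemma rests on Schmidt's classical device \cite{Schmidt} of splitting
an operator into a part of finite rank and a part of small norm.

\begin{lem}\label{lem:reduce}
Let $\tr$ be the transfer operator of an analytic expanding circle map.
Suppose that
\[
 \tr(H_N)\subseteq H_N\ \text{ for all $N$}\qquad\text{and}\qquad
 \sum_{n\in\mathbb Z}\frac{\|\tr e_n\|}{\|e_n\|}<\infty\,.
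\]
Then $\tr$ is bounded on $H^\infty(A)$. Given $\mu\neq0$, the following hold
for all sufficiently large $N$:
\begin{enumerate}[(a)]
 \item $\ker(\mu-\tr)^j\subseteq H_N$ for every $j\geq1$;
 \item if $\mu-\tr$ is invertible on $H_N$, then it is invertible on
 $H^\infty(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Inserting the Laurent expansion of $f\in H^\infty(A)$ into the finite sum
\eqref{eq:L} gives, at each point of $\T$,
\begin{equation}\label{eq:series}
 \tr f=\sum_{n\in\mathbb Z}c_n(f)\,\tr e_n\,.
\end{equation}
By \eqref{eq:cauchy}, the $n$-th term has norm at most
$\|f\|\,\|\tr e_n\|/\|e_n\|$. Hence the series converges in $H^\infty(A)$ and
$\tr$ is bounded.\footnote{The series also exhibits $\tr$ as a norm limit of
finite rank operators, so $\tr$ is compact. We shall not use this.}

Write $\tr=F+S$, where $F$ collects the terms of \eqref{eq:series} with
$e_n\in H_N$ and $S$ the others. Then $F$ maps into $H_N$, the operator $S$
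vanishes on $H_N$, and $\|S\|<|\mu|$ for all large $N$. For such $N$ the
Neumann series provides a bounded inverse $G=(\mu-S)^{-1}$, and $Gh=h/\mu$ for
$h\in H_N$.

If $(\mu-\tr)f\in H_N$, then
\[ f=G\bigl((\mu-\tr)f+Ff\bigr)\in H_N\,. \]
Applying this $j$ times proves (a).

Now suppose that the restriction of $\mu-\tr$ to $H_N$ has an inverse $B$.
Then $\mu-\tr$ is injective by (a). It also has the bounded right inverse
$G+BFG$, since
\[ (\mu-\tr)(G+BFG)=(I-FG)+FG=I\,. \]
This proves (b).
\end{proof}

\section{A family of matrices}\label{sec:matrices}

From now on $\tau$ is the map \eqref{eq:tau}. For $z\in\T$ we have
$|\lambda-z|=|1-\lb z|\neq0$ and
\[
 \frac{z\tau'(z)}{\tau(z)}=1+\frac{1-|\lambda|^2}{|z-\lambda|^2}>1\,,
\]
so $\tau$ is an analytic expanding circle map. With
$s=\sqrt{1-|\lambda|^2}>0$ and $w\neq0$, define
\[
 U=\begin{pmatrix}\lb&-s\\ s&\lambda\end{pmatrix},\qquad
 D(w)=\begin{pmatrix}w&0\\0&1\end{pmatrix},\qquad
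 E=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
and $M(w)=D(w)U$. The matrix $U$ is unitary, and
\begin{equation}\label{eq:M}
\begin{split}
 M(w)&=wEU+(I-E)U\,,\\
 M(w)^{-1}&=U^*D(1/w)=w^{-1}U^*E+U^*(I-E)\,.
\end{split}
\end{equation}

\begin{lem}\label{lem:key}
Formula \eqref{eq:key} holds for all $n\in\mathbb Z$ and $w\in\T$.
\end{lem}

\begin{proof}
For $w\in\T$ the matrix $M(w)$ is unitary and not scalar, so it has two
distinct eigenvalues, both on $\T$. Since
\[
 \det(zI-M(w))=z^2-(\lambda+\lb w)z+w=(1-\lb z)(w-\tau(z))\,,
\]
these are exactly the preimages $\phi_1(w)$ and $\phi_2(w)$ of $w$. Therefore
\[ \phi_1^{n+1}+\phi_2^{n+1}=\Tr M^{n+1}\,. \]
For $n\neq-1$, we differentiate in $w$ and divide by $n+1$. The cyclicity of
the trace and $M'=EU$ give
\[ \tr e_n=\Tr(M'M^n)=\Tr(EUM^n)=(UM^n)_{11}\,. \]
For $n=-1$, the logarithmic derivative of $\phi_1(w)\phi_2(w)=w$ gives
$(\tr e_{-1})(w)=1/w$, which is the upper left entry of $UM(w)^{-1}=D(1/w)$.
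\end{proof}

The right-hand side of \eqref{eq:key} is a Laurent polynomial in $w$, so it is
the holomorphic extension of $\tr e_n$ to $A$. The two properties we need can
now be read off.

\begin{lem}\label{lem:props}
The functions $\tr e_n$ have the following properties.
\begin{enumerate}[(a)]
 \item For every $n\geq0$,
 \begin{align*}
  \tr e_n&\in\lb^{n+1}e_n+\spn\all{e_m}{0\leq m<n}\,,\\
  \tr e_{-n-1}&\in\lambda^{n}e_{-n-1}+\spn\all{e_{-m-1}}{0\leq m<n}\,.
 \end{align*}
 \item There is $q\in(0,1)$ such that
 $\|\tr e_n\|\leq q^{\lfloor |n|/2\rfloor}\|e_n\|$ for all $n\in\mathbb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:M}, the function $(UM(w)^n)_{11}$ is a polynomial in $w$ of
degree at most $n$, in which $w^n$ has the coefficient
$(U(EU)^n)_{11}=\lb^{n+1}$. Next, $UM(w)^{-1}=D(1/w)$ gives
\[ (\tr e_{-n-1})(w)=w^{-1}\bigl(M(w)^{-n}\bigr)_{11}\,. \]
By \eqref{eq:M} again, the last factor is a polynomial in $1/w$ of degree at
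most $n$, in which $w^{-n}$ has the coefficient $((U^*E)^n)_{11}=\lambda^n$.

(b) Let $\|\cdot\|_2$ denote the Euclidean norm on $\mathbb C^2$ and the
induced matrix norm. Let $r\leq|w|\leq R$ and $v=(v_1,v_2)\neq0$. As $R>1$, we
have $\|D(w)v\|_2\leq R\|v\|_2$, with strict inequality unless $v_2=0$. But if
$v_2=0$, then the second coordinate of $UD(w)v$ is $swv_1\neq0$. In either
case
\[ \|D(w)UD(w)v\|_2<R^2\|v\|_2\,. \]
Since $U$ is unitary, it follows that $\|M(w)\|_2\leq R$ and
$\|M(w)^2\|_2<R^2$. The same argument with $1/w$, $1/r$, $U^*$ in place of
$w$, $R$, $U$ gives $\|M(w)^{-1}\|_2\leq r^{-1}$ and
$\|M(w)^{-2}\|_2<r^{-2}$. The closed annulus being compact, there is
$q\in(0,1)$ such that
\[
 \|M(w)^2\|_2\leq qR^2\quad\text{and}\quad\|M(w)^{-2}\|_2\leq qr^{-2}
 \quad (w\in A)\,.
\]
Now $\|e_n\|$ equals $R^n$ for $n\geq0$ and $r^n$ for $n<0$. Grouping the
factors of $M(w)^n$ in pairs, we obtain
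\[
 |(\tr e_n)(w)|\leq\|M(w)^n\|_2\leq q^{\lfloor|n|/2\rfloor}\|e_n\|
 \quad (w\in A)\,.\qedhere
\]
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:props}(a), each $H_N$ is invariant under $\tr$. In the basis
$e_{-1},\ldots,e_{-N-1},e_0,\ldots,e_{N-1}$ the restriction $\tr|_{H_N}$ is
triangular, with diagonal
\[ 1,\ \lambda,\ldots,\lambda^N,\ \lb,\ldots,\lb^N\,. \]
In view of Lemma~\ref{lem:props}(b), Lemma~\ref{lem:reduce} applies, and $\tr$
is bounded on $H^\infty(A)$.

Every entry of \eqref{eq:list} is an eigenvalue of some $\tr|_{H_N}$, and so
of $\tr$. The entries tend to $0$ and the spectrum is closed, so
$0\in\sigma(\tr)$. Now let $\mu\neq0$. If $\mu$ does not occur in
\eqref{eq:list}, then $\mu\notin\sigma(\tr)$ by Lemma~\ref{lem:reduce}(b). If
it does, then by Lemma~\ref{lem:reduce}(a) its algebraic multiplicity is the
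same for $\tr$ as for $\tr|_{H_N}$ with $N$ large. This is the number of
diagonal entries equal to $\mu$, that is, the number of its occurrences in
\eqref{eq:list}.
\end{proof}

\section{Eigenfunctions on the circle and on an interval}\label{sec:eigen}

By Lemma~\ref{lem:reduce}(a), all eigenfunctions with non-zero eigenvalue are
Laurent polynomials, and \eqref{eq:key} makes them easy to find. Besides
$\tr e_{-1}=e_{-1}$, it gives
\begin{align*}
 \tr e_0&=\lb e_0\,, & \tr e_1&=\lb^2e_1-s^2e_0\,,\\
 \tr e_{-2}&=\lambda e_{-2}\,, & \tr e_{-3}&=\lambda^2e_{-3}-s^2e_{-2}\,.
\end{align*}
For $\lambda\neq0$ put $c=s^2/(\lambda-\lambda^2)$. Then $e_{-3}+ce_{-2}$ and
$e_1+\overline{c}\,e_0$ are eigenfunctions with eigenvalues $\lambda^2$ and
$\lb^2$, respectively. When $\lambda=i/2$, both belong to the eigenvalue
$-1/4$. This shows why coincidences in \eqref{eq:list} have to be counted even
for non-real $\lambda$.

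Finally, we follow \cite[Section~4]{SBJ} and cut the circle at the fixed point
$z_0=(\lambda-1)/(1-\lb)$ of $\tau$. With $p(x)=z_0e^{2\pi ix}$, the relation
$p\circ T=\tau\circ p$ defines an expanding map $T$ of $[0,1]$ with two real
analytic inverse branches $\Phi_1$ and $\Phi_2$. If $f\neq0$ is a Laurent
polynomial with $\tr f=\mu f$, then by the chain rule the non-zero entire
function $u=p'\cdot(f\circ p)$ satisfies
\[ \Phi_1'\cdot(u\circ\Phi_1)+\Phi_2'\cdot(u\circ\Phi_2)=\mu u\,. \]
For $\lambda\notin\mathbb R$, the transfer operator of $T$ therefore has
non-real eigenvalues arbitrarily close to zero. This is the counterexample of
\cite{SBJ} to the weak form of Mayer's conjecture on the reality of spectra.
The eigenvalues it requires come from Lemma~\ref{lem:props}(a) alone, with no
estimate at all.

\end{document}
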